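\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\Pe}{\mathfrak{P}}

\title{Spinor norm and ramification for dyadic skew-hermitian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with no computer search, of the theorem of
Arenas-Carmona and Quiroz that lists the spinor images of all quaternionic
skew-hermitian lattices over $\Q_2$. The same proof determines these images
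over every finite extension of $\Q_2$.
\end{abstract}

\noindent\emph{Keywords:} skew-hermitian lattices, spinor norm, dyadic fields.

\section{Introduction}

Let $k$ be a finite extension of $\Q_2$, with ring of integers $\OO_k$,
maximal ideal $\pe$ and normalized valuation $v$. Let $D$ be the quaternion
division algebra over $k$, with conjugation $q\mapsto\bar q$ and reduced norm
$N$. Then $\nu=v\circ N$ is a valuation of $D$, equal to $2v$ on $k$. We write
$\OO_D$ for its ring and $\Pe$ for its maximal ideal. Consider a
finite-dimensional left $D$-space $V$ with a non-degenerate
\emph{skew-hermitian form} $h$, so that $h(qx,y)=qh(x,y)$ and
$h(y,x)=-\overline{h(x,y)}$. The \emph{values} $h[x]=h(x,x)$ are pure
quaternions. Every isometry of $V$ has reduced norm $1$ \cite[\S2.6]{K69}, so
the spinor norm $\theta$, a homomorphism into $k^*/k^{*2}$, is defined on the
whole unitary group. For an $\OO_D$-lattice $\La$ spanning $V$, let $\U(\La)$
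be its stabilizer in this group. The \emph{spinor image} of $\La$ is the
preimage $H(\La)\subset k^*$ of $\theta(\U(\La))$.

Spinor images are the local data from which one counts the spinor genera in a
genus over a number field \cite[\S2]{AC03}. For quadratic lattices they were
found by Kneser \cite{K56} at non-dyadic places and by Beli \cite{Beli} at
dyadic places. B\"oge \cite{B} found them for non-dyadic skew-hermitian
lattices. To describe the dyadic results, fix a splitting
\begin{equation}\label{dec}
\La=\La_1\perp\cdots\perp\La_n
\end{equation}
into indecomposable lattices, with scales
$\mathbf{s}(\La_1)\supset\cdots\supset\mathbf{s}(\La_n)$. The components have
rank $1$ or $2$ \cite[\S5]{AC04}. Let $b$ be the number of those of rank $2$.
A component of rank $1$ is written $\La_m=\OO_Ds_m=\langle a_m\rangle$, where
$a_m=h[s_m]$, and $A$ denotes the set of the square classes $N(a_m)k^{*2}$.
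Since $a_m^2=-N(a_m)$, the set $A$ records the quadratic fields $k(a_m)$ up to
isomorphism. When $b=0$ we put
\[
\mu=\min_{m}\big(\nu(a_{m+1})-\nu(a_m)\big),
\]
with $\mu=\infty$ if $n=1$.

Arenas-Carmona \cite{AC04,AC10} computed $H(\La)$ except for some lattices
with $b=0$, $|A|=1$, $k(a_1)/k$ ramified and $0<\mu\le\nu(16)$.
Arenas-Carmona and Quiroz \cite{AQ} (see also \cite{Q}) settled these lattices
for $k=\Q_2$, and so arrived at the following statement.

\begin{theorem}[{\cite[Theorem 1]{AQ}}]\label{main}
For $k=\Q_2$, the spinor image of every skew-hermitian lattice is given by
Table~\ref{tab}. There $\Delta$ is a unit congruent to $5$ modulo $8$, $u$ is a
unit congruent to $3$ modulo $4$, and $\pi$ is any prime element. A dash
imposes no condition.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llllll}
b & |A| & A & \mu & H(\La) & \text{Proved in}\\ \hline
- & >1 & - & - & \Q_2^* & \text{Corollary \ref{two}}\\
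0 & 1 & -\Delta\Q_2^{*2} & - & \Z_2^*\Q_2^{*2} & \text{Theorem \ref{large}}\\
0 & 1 & -u\Q_2^{*2} & 0\le\mu<\nu(8) & \Q_2^* & \text{Theorem \ref{small}}\\
0 & 1 & -u\Q_2^{*2} & \mu\ge\nu(8) & N\big(\Q_2(a_1)^*\big)
      & \text{Theorem \ref{large}}\\
0 & 1 & \pi\Q_2^{*2} & 0\le\mu\le\nu(16) & \Q_2^* & \text{Theorem \ref{small}}\\
0 & 1 & \pi\Q_2^{*2} & \mu>\nu(16) & N\big(\Q_2(a_1)^*\big)
      & \text{Theorem \ref{large}}\\
\ne0 & - & - & - & \Q_2^* & \text{Theorem \ref{indec}}
\end{array}
\]
\caption{The groups $H(\La)$ for $k=\Q_2$.}\label{tab}
\end{table}

The proof in \cite{AQ} takes part of the table from \cite{AC04,AC10}. For the
rest, it reduces to rank at most $3$, turns the binary case into a finite
search carried out in Sage, and treats rank $3$ by a further argument. Here we
prove every row directly, assuming no earlier computation of a spinor image.

One integer explains the thresholds in the table. For a quadratic extension
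$E/k$, put $t(E)=0$ if it is unramified, and otherwise define $t(E)$ by
requiring its discriminant to be $\pe^{t(E)+1}$. Theorem~\ref{main} follows
from the next three results, in which $k$ is any finite extension of $\Q_2$.

\begin{theorem}\label{small}
Let $\La=\langle a_1\rangle\perp\langle a_2\rangle$, where $E=k(a_1)$ is
ramified and isomorphic to $k(a_2)$. If $0\le\nu(a_2)-\nu(a_1)\le4t(E)$, then
$H(\La)=k^*$.
\end{theorem}

\begin{theorem}\label{large}
Let $\La=\langle a_1\rangle\perp\cdots\perp\langle a_n\rangle$ be as in
\eqref{dec}, with every $k(a_m)$ isomorphic to $E=k(a_1)$. If $E$ is
unramified, or if $\mu>4t(E)$, then $H(\La)=N(E^*)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{AC10}}]\label{indec}
If $\La$ is indecomposable of rank $2$, then $H(\La)=k^*$.
\end{theorem}

The method is to write quaternions in the decomposition $D=E\oplus E^\perp$
attached to $E=k(a_1)$. The components of an integral quaternion then have
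valuation at least $-t(E)$. This bound gives Theorem~\ref{large}, and a
quaternion attaining it gives Theorem~\ref{small}. As far as we know, the
threshold $4t(E)$ is new for general $k$.

Two ideas come from earlier work. The induction on the rank by simple
rotations, used for Theorem~\ref{large}, is that of
\cite[Lemmas 6.3 and 6.7]{AC04}. The idea of finding a value whose norm differs
from $N(a_1)$ by the factor $\Delta$ is used in \cite[Proposition 5.4]{AQ}, for
$A=\{\pi k^{*2}\}$ and $\mu=\nu(4)$. We make it reach the whole range of
Theorem~\ref{small} by allowing the vector to lie outside $\La$.

\section{Arithmetic of $D=E\oplus E^\perp$}\label{arith}

We use the following textbook facts on a quadratic extension $E/k$, with
$t=t(E)$.

\begin{enumerate}
\item[(F1)] The group $N(E^*)$ has index $2$ in $k^*$, and it determines $E$.
The unramified extension has norm group $\OO_k^*k^{*2}$. It is
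$k(\sqrt\Delta)$, where $\Delta=1+4\delta$ for a suitable $\delta\in\OO_k^*$.
All elements of $1+4\pe$ are squares. See \cite[\S63]{O}.
\item[(F2)] If $E/k$ is ramified, then $t\ge1$, and $\nu(1-\bar w/w)=t$ for
every prime element $w$ of $E$. The group $N(E^*)$ contains $1+\pe^{t+1}$ but
does not contain $1+\pe^t$. See \cite[Ch.~IV, \S\S1--2, and Ch.~V, \S3]{Se}.
\end{enumerate}

By (F1), the norm groups of two non-isomorphic quadratic extensions generate
$k^*$. We also have
\begin{equation}\label{min}
\min_{w\in E^*}\nu(1-\bar w/w)=t.
\end{equation}
In the ramified case this holds because prime elements generate $E^*$. In the
unramified case, take $w=(1+\sqrt\Delta)/2$.

Let $a\ne0$ be a pure quaternion, $E=k(a)$ and
$E^\perp=\{y\in D: ya=-ay\}$. Then $D=E\oplus E^\perp$. For $x\in E$ and
$y\in E^\perp$ we have $xy\in E^\perp$ and
\[
\bar y=-y,\qquad yx=\bar xy,\qquad N(x+y)=Nx-y^2,\qquad (xy)^2=N(x)y^2.
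\]
As $D$ is a division algebra, the last two identities and (F1) give
\begin{equation}\label{nonnorm}
\{y^2: 0\ne y\in E^\perp\}=k^*\setminus N(E^*).
\end{equation}
For $r=x+y$ we find
\begin{equation}\label{rar}
ra\bar r=a(x-y)(\bar x-y)=a\,(Nx+y^2-2xy).
\end{equation}
In the three lemmas of this section, $E=k(a)$ is \emph{ramified} and $t=t(E)$.

\begin{lemma}\label{norm}
If $a'$ is a pure quaternion with $k(a')\cong E$, then
$\eta a'\bar\eta\in k^*a$ for some $\eta\in\OO_D^*$.
\end{lemma}

\begin{proof}
The Skolem--Noether theorem gives $\eta\in D^*$ with
$\eta a'\eta^{-1}\in k^*a$. Since $\nu(E^*)=\Z$, we can make $\eta$ a unit by
multiplying it on the left by an element of $E^*$. Now use
$\bar\eta=N(\eta)\eta^{-1}$.
\end{proof}

\begin{lemma}\label{twist}
For every $c\in k^*$ there is $\la\in D$ such that
\[
\nu(\la)=t-v(c)\qquad\text{and}\qquad
N(a+c\la a\bar\la)\in\Delta N(a)\OO_k^{*2}.
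\]
\end{lemma}

\begin{proof}
By (F2) there is a unit $\beta\notin N(E^*)$ with $v(1-\beta)=t$. The group
$N(E^*)$ contains a prime element and all squares, and every element of
$\OO_k/\pe$ is a square. So we can choose $x\in E$ for which $X=cNx$ is
congruent to $\delta$ modulo $\pe$. By \eqref{nonnorm}, choose $y\in E^\perp$
with $y^2=\beta Nx$, and put $\la=x+y$. Then $cN\la=X(1-\beta)$, whence
$\nu(\la)=t-v(c)$. By \eqref{rar},
\[
\frac{N(a+c\la a\bar\la)}{Na}=(1+X+\beta X)^2-4\beta X^2=(1-X+\beta X)^2+4X.
\]
Here $1-X+\beta X\equiv1\pmod\pe$. Dividing by the square of this unit, we get
an element congruent to $1+4\delta=\Delta$ modulo $4\pe$. It lies in
$\Delta\OO_k^{*2}$ by (F1).
\end{proof}

\begin{lemma}\label{close}
Suppose that $a=r_1a\bar r_1+\sum_{m=2}^nc_mr_ma\bar r_m$, with $r_m\in\OO_D$
and $c_m\in\pe^{2t+1}$. Write $r_m=x_m+y_m$, with $x_m\in E$ and
$y_m\in E^\perp$. Then $\nu(y_1)>2t$.
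\end{lemma}

\begin{proof}
If $x_m\ne0$, then $y_m^2/Nx_m\notin1+\pe^{t+1}$ by \eqref{nonnorm} and (F2),
so
\[
0\le\nu(r_m)=\nu(x_m)+v(1-y_m^2/Nx_m)\le\nu(x_m)+t.
\]
Hence $x_m$ and $y_m=r_m-x_m$ lie in $\Pe^{-t}$ for every $m$. Expand the given
equation by \eqref{rar}, cancel $a$, and compare the components in $E$ and
$E^\perp$:
\[
Nx_1+y_1^2=1-\sum_{m\ge2}c_m(Nx_m+y_m^2)\in1+\pe^{t+1},\qquad
x_1y_1=-\sum_{m\ge2}c_mx_my_m\in\Pe^{2t+2}.
\]
Since $y_1^2\notin1+\pe^{t+1}$, the first relation gives $\nu(x_1)\le t$. The
second then gives $\nu(y_1)>t$. Returning to the first, we see that $x_1$ is a
unit, and now the second gives $\nu(y_1)>2t$.
\end{proof}

\section{Simple rotations and their spinor norm}

For $s\in V$ and $\s\in D^*$ with $\s-\bar\s=h[s]$, the \emph{simple rotation}
\[
(s;\s):x\longmapsto x-h(x,s)\s^{-1}s
\]
is an isometry of $V$. All we need to know about the homomorphism $\theta$ is
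the classical formula
\[
\theta\big((s;\s)\big)=N(\s)k^{*2}
\]
of \cite{SH}. An isometry that maps $\La$ into itself maps it onto itself,
since it has reduced norm $1$. In particular,
\begin{equation}\label{int}
(s;\s)\in\U(\La)\quad\text{if}\quad s\in\La\ \text{ and }\
h(\La,s)\subset\OO_D\s.
\end{equation}

Suppose that $a=h[s]\ne0$, and let $w\in k(a)^*$. Let $\rho_{s,w}$ be the
$D$-linear map that sends $s$ to $(\bar w/w)s$ and fixes $s^\perp$ pointwise:
\begin{equation}\label{rho}
\rho_{s,w}(x)=x-h(x,s)a^{-1}(1-\bar w/w)s.
\end{equation}
If $w\in k$, it is the identity. Otherwise it is $(s;\s)$, with
$\s=aw/(w-\bar w)\in k^*w$. In both cases $\theta(\rho_{s,w})=N(w)k^{*2}$.

\begin{lemma}\label{proj}
Let $s\in V$ have value $a\ne0$, and put $E=k(a)$ and $l=\max\{t(E),1\}$. If
the orthogonal projection $x\mapsto h(x,s)a^{-1}s$ maps $\La$ into
$\Pe^{-l}\La$, then $N(E^*)\subset H(\La)$.
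\end{lemma}

\begin{proof}
Let $w\in E^*$. Replacing $w$ by an odd power does not change $N(w)k^{*2}$. The
group $(\OO_D/\Pe)^*$ has odd order, so we may assume that
$\bar w/w\equiv1\pmod\Pe$. Together with \eqref{min}, this gives
$1-\bar w/w\in\Pe^l$. By \eqref{rho}, for $x\in\La$ we have
\[
x-\rho_{s,w}(x)\in\Pe^l\,h(x,s)a^{-1}s\subset\La.
\]
Thus $\rho_{s,w}\in\U(\La)$ and $Nw\in H(\La)$.
\end{proof}

The projection onto a component of \eqref{dec} maps $\La$ into itself. Hence
the lemma and (F1) give the following known result
(cf.\ \cite[Proposition 6.1]{AC04}).

\begin{cor}\label{two}
We have $N(k(a_m)^*)\subset H(\La)$ for every component $\langle a_m\rangle$ of
rank $1$. If $|A|>1$, then $H(\La)=k^*$.
\end{cor}

\section{Proof of Theorems \ref{small}, \ref{large} and \ref{indec}}

\begin{proof}[Proof of Theorem \ref{small}]
Put $a=a_1$ and $t=t(E)$. By Lemma~\ref{norm}, after multiplying $s_2$ by a
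unit we have $a_2=ca$, with $c\in k^*$ and $0\le v(c)\le2t$. Take $\la$ as in
Lemma~\ref{twist}, and put
\[
s=s_1+\la s_2,\qquad a'=h[s]=a+c\la a\bar\la.
\]
Then $\nu(a')=\nu(a)$, and $E'=k(a')\cong k(\sqrt{\Delta a^2})$ is not
isomorphic to $E$. The Hilbert symbol $(\Delta,\cdot)$ is trivial on units, so
the same units are norms from $E$ and from $E'$. By (F1) and (F2), $E'$ is
ramified and $t(E')=t$.

Both $h(s_1,s)=a$ and $h(s_2,s)=ca\bar\la$ lie in $\OO_Da'$, because
$\nu(c\bar\la)=v(c)+t\ge0$. So the projection onto $Ds$ maps $\La$ into
$\OO_Ds$. Moreover $s\in\Pe^{-t}\La$, because $\nu(\la)=t-v(c)\ge-t$.
Lemma~\ref{proj} gives $N(E'^*)\subset H(\La)$, and Corollary~\ref{two} gives
$N(E^*)\subset H(\La)$. These two groups generate $k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By Corollary~\ref{two}, $N(E^*)\subset H(\La)$. For the converse, we show by
induction on $n$ that every $\phi\in\U(\La)$ is a product of simple rotations
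with spinor norms in $N(E^*)/k^{*2}$. The case $n=0$ is trivial. Put $a=a_1$
and $t=t(E)$. If $E$ is ramified, Lemma~\ref{norm} and the hypothesis $\mu>4t$
allow us to assume that $a_m=c_ma$, with $c_m\in\pe^{2t+1}$, for $m\ge2$.

Write $\phi(s_1)=\sum_mr_ms_m$, with $r_m\in\OO_D$. By \eqref{min}, the
elements $\bar w/w$, for $w\in E^*$, are not all congruent modulo $\Pe^{t+1}$.
So one of them, $\ep=\bar w/w$, satisfies
\[
\nu(\ep-r_1)\le t.
\]
Put
\[
s=\ep s_1-\phi(s_1)\in\La,\qquad
\s=h(\ep s_1,s)=\ep a\,\overline{(\ep-r_1)}\ne0.
\]
The vectors $\ep s_1$ and $\ep s_1-s=\phi(s_1)$ both have value $a$. Expanding
this equality of values gives $h[s]=\s-\bar\s$. Thus $(s;\s)$ is defined, and
it sends $\ep s_1$ to $\phi(s_1)$. It lies in $\U(\La)$ by \eqref{int}, since
$\nu(h(s_1,s))=\nu(\s)$ and
\[
\nu(h(s_m,s))\ge\nu(a_m)\ge\nu(a)+t\ge\nu(\s)\qquad(m\ge2).
\]

We claim that $N\s=N(a)N(\ep-r_1)$ lies in $N(E^*)$. Only the second factor is
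in question. If $E$ is unramified, then $t=0$, so this factor is a unit and
hence a norm. If $E$ is ramified, apply Lemma~\ref{close} to the equation
$a=h[\phi(s_1)]$. We get $r_1=x_1+y_1$ with $v(y_1^2)>2t$, while
$v(N(\ep-r_1))\le t$. Therefore
\[
N(\ep-x_1)=N(\ep-r_1)+y_1^2\in N(\ep-r_1)\,(1+\pe^{t+1}).
\]
As $\ep-x_1\in E$, the claim follows from (F2).

Finally, $\rho_{s_1,w}^{-1}(s;\s)^{-1}\phi$ belongs to $\U(\La)$ and fixes
$s_1$. It is therefore an isometry of
$\langle a_2\rangle\perp\cdots\perp\langle a_n\rangle$, extended by the
identity on $Ds_1$, and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indec}]
Let $\Pe^m$ be the scale of $\La$. Every $s\in\La$ has $\nu(h[s])>m$, for
otherwise $\OO_Ds$ would split $\La$. Consequently $\nu(h(e_1,e_2))=m$ for
every basis $e_1,e_2$ of $\La$. Each $\gamma\in\Pe^m$ is thus of the form
$h(e,f)$ with $e,f\in\La$, and then
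\begin{equation}\label{polar}
\gamma-\bar\gamma=h[e+f]-h[e]-h[f].
\end{equation}
Choose $i,j\in D$ with $i^2$ a prime element of $k$, $j^2=\Delta$ and $ij=-ji$
\cite[\S63]{O}. The element $\om=(1+j)/2$ is a unit and $\om-\bar\om=j$. Taking
$\gamma=i^{2\lceil m/2\rceil}\om$ in \eqref{polar}, we find $s_1\in\La$ with
$m<\nu(h[s_1])\le2\lceil m/2\rceil$. So $m$ is odd and $\nu(h[s_1])=m+1$.

Multiplying $h$ by an element of $k^*$ does not change $H(\La)$, so we may
assume that $m=-1$. Now all values on $\La$ are integral, and $a=h[s_1]$ is a
unit. By Lemma~\ref{proj},
\begin{equation}\label{unit}
N\big(k(h[s])^*\big)\subset H(\La)\quad
\text{whenever $s\in\La$ and $h[s]$ is a unit.}
\end{equation}
In particular $N(E^*)\subset H(\La)$, where $E=k(a)$.

\smallskip
\emph{Case 1: $E$ is unramified.} It suffices to find an element of odd
valuation in $H(\La)$. A value on $\La$ has the form $\alpha j+y$, with
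$\alpha\in k$ and $y\in k(j)i$. When non-zero, the first summand has even
valuation and the second has odd valuation, so both are integral. Taking
$\gamma=i^{-1}$ in \eqref{polar}, we find $s\in\La$ whose value $\alpha j+y$
satisfies $\nu(y)\le\nu(2i^{-1})$. Put $\s=\alpha\om+y/2$. Then
$\s-\bar\s=h[s]$, and $\nu(\s)=\nu(y/2)$ is odd and at most $-1$. By
\eqref{int}, $N\s$ is the required element.

\smallskip
\emph{Case 2: $E$ is ramified.} By \eqref{unit}, it suffices to find a unit
value on $\La$ that generates a field not isomorphic to $E$. The values on
$\Pe\La$ lie in $\Pe^2$, so $s_1\notin\Pe\La$ and $s_1$ is part of a basis.
Hence there is $z\in\Pe\La$ with $h(z,s_1)=a$. The vector $s_2=z-s_1$ is
orthogonal to $s_1$, and $h[s_2]=h[z]-a$ is a unit. If $k(h[s_2])\not\cong E$,
we are done. Otherwise, by Lemma~\ref{norm}, we may assume that $h[s_2]=ca$
with $c\in\OO_k^*$. Then the quaternion $\la$ of Lemma~\ref{twist} is integral,
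and $h[s_1+\la s_2]$ is a unit generating $k(\sqrt{\Delta a^2})\not\cong E$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For the moment, let $k$ still be any finite extension of $\Q_2$. Isometries of
an orthogonal summand extend to $\La$ with the same spinor norm. Hence
$H(\La)=k^*$ if $b\ne0$, by Theorem~\ref{indec}. The same holds if $|A|>1$, by
Corollary~\ref{two}.

Suppose that $b=0$ and $|A|=1$, and put $E=k(a_1)$. If $E$ is ramified and
$\mu\le4t(E)$, apply Theorem~\ref{small} to two consecutive components that
realize $\mu$. In all other cases apply Theorem~\ref{large}. The result is
\begin{equation}\label{general}
H(\La)=
\begin{cases}
k^* & \text{if $E/k$ is ramified and $\mu\le4t(E)$,}\\
N(E^*) & \text{otherwise.}
\end{cases}
\end{equation}

Now let $k=\Q_2$, so that $\nu(2)=2$. Since $|A|=1$, all the $\nu(a_m)$ have
the same parity, and $\mu$ is even or infinite. Since $-N(a_1)$ is not a
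square, there are three possibilities.
\begin{enumerate}
\item If $A=\{-\Delta\Q_2^{*2}\}$, then $E$ is unramified and
$N(E^*)=\Z_2^*\Q_2^{*2}$.
\item If $A=\{-u\Q_2^{*2}\}$, then $E\cong\Q_2(\sqrt u)$ has discriminant
$4\Z_2$, so $t(E)=1$. The condition $\mu\le4$ is equivalent to $\mu<6=\nu(8)$.
\item If $A=\{\pi\Q_2^{*2}\}$, then $E\cong\Q_2(\sqrt{-\pi})$ has discriminant
$8\Z_2$, so $t(E)=2$. The condition is $\mu\le8=\nu(16)$.
\end{enumerate}
Thus \eqref{general} gives the five remaining rows of Table~\ref{tab}.\qed

\section{Examples}

\begin{enumerate}
\item Let $k=\Q_2$, $i^2=2$, $j^2=5$ and
$\La=\langle i\rangle\perp\langle16i\rangle$. This is one of the lattices
treated by computer in \cite{AQ}. With $\beta=5$, $x=1/4$ and $y=j/4$, the
proof of Lemma~\ref{twist} gives
\[
s=s_1+\tfrac{1+j}{4}\,s_2,\qquad h[s]=(7+2j)i,\qquad N(h[s])=-58.
\]
Although $s\notin\La$, we have $2s\in\La$, so the rotation
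$x\mapsto x-2h(x,s)h[s]^{-1}s$ stabilizes $\La$. Its spinor norm is the class
of $-58$, which is not a norm from $\Q_2(\sqrt2)$. Hence $H(\La)=\Q_2^*$.

\item Let $k=\Q_2(\pi)$ with $\pi^2=2$, and let $a$ be a pure quaternion with
$a^2=1+\pi$. Then $w=1+a$ is a prime element of $E=k(a)$, and
$t(E)=\nu(2a/w)=3$. By \eqref{general}, the lattice
$\langle a\rangle\perp\langle\pi^la\rangle$ has spinor image $k^*$ for
$0\le l\le6$, and $N(E^*)$ for $l\ge7$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AC03} L.~Arenas-Carmona, \emph{Applications of spinor class fields:
embeddings of orders and quaternionic lattices}, Ann. Inst. Fourier
\textbf{53} (2003), 2021--2038.

\bibitem{AC04} L.~Arenas-Carmona, \emph{Spinor norm for local skew-hermitian
forms}, Contemp. Math. \textbf{344} (2004), 19--29.

\bibitem{AC10} L.~Arenas-Carmona, \emph{Representation fields for quaternionic
skew-hermitian forms}, Arch. Math. \textbf{94} (2010), 351--356.

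\bibitem{AQ} L.~Arenas-Carmona and P.~Quiroz, \emph{Spinor norm for
skew-hermitian forms over quaternion algebras}, J. Number Theory \textbf{151}
(2015), 159--171. We follow the numbering of arXiv:1306.4766, and its account
of the results of \cite{AC04,AC10}.

\bibitem{Beli} C.~N.~Beli, \emph{Integral spinor norm groups over dyadic local
fields}, J. Number Theory \textbf{102} (2003), 125--182.

\bibitem{B} S.~B\"oge, \emph{Spinorgeschlechter schiefhermitescher Formen},
Arch. Math. \textbf{21} (1970), 172--184.

\bibitem{K56} M.~Kneser, \emph{Klassenzahlen indefiniter quadratischer Formen
in drei oder mehr Ver\"anderlichen}, Arch. Math. \textbf{7} (1956), 323--332.

\bibitem{K69} M.~Kneser, \emph{Lectures on Galois cohomology of classical
groups}, Tata Institute of Fundamental Research, Bombay, 1969.

\bibitem{O} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer,
1973.

\bibitem{Q} P.~Quiroz, \emph{C\'alculo de la norma espinorial para formas
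anti-hermitianas sobre un \'algebra de cuaterniones de divisi\'on sobre un
cuerpo local di\'adico}, thesis, Universidad de Chile, 2013.

\bibitem{SH} E.~A.~M.~Seip-Hornix, \emph{Clifford algebras of quadratic
quaternion forms I, II}, Indag. Math. \textbf{27} (1965), 326--363.

\bibitem{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics
67, Springer, 1979.

\end{thebibliography}

\end{document}
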